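\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thms}{Theorem}
\renewcommand{\thethms}{\Alph{thms}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\db}{\bar\partial_b}
\newcommand{\dbs}{\bar\partial_b^*}
\newcommand{\boxb}{\square_b}
\newcommand{\dE}{d_{\mathcal E}}
\newcommand{\Sp}{\mathscr S}
\newcommand{\St}{\tilde{\mathscr S}}
\newcommand{\Kd}{K^\dagger}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\begin{center}
\large The Critical Weight for the $\db$-Neumann Problem\\ at Characteristic Points
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
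\end{center}

\begin{abstract}
We find all power weights, dimensions and degrees for which the Kohn Laplacian with $\db$-Neumann boundary conditions is an isomorphism of weighted Folland--Stein spaces on the Heisenberg ball, or on any smoothly bounded $U(n)$-invariant domain. This includes the seven-dimensional case left open by Hladky. As an application, we show that global regularity fails whenever such a domain has a characteristic point, and that on the ball smooth compactly supported data can have unbounded solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

The unit ball of the Heisenberg group $\mathbb H^{2n+1}$ is the simplest domain on which the $\db$-Neumann problem meets characteristic boundary points. Hladky \cite{H2} proved that for $n\ge4$ and $1\le q\le n-2$ the Kohn Laplacian on this ball is an isomorphism between two Folland--Stein spaces of $(0,q)$-forms, weighted by particular powers of the distance to those points. His basic estimate fails for $n=3$, and his theorem does not decide whether smooth data give globally smooth solutions. The Neumann operator $N$ of the ball exists on $L^2$ for all $n\ge3$ by work of Shaw \cite{Shaw}, and it is not compact \cite{H4}. Sharp regularity on noncharacteristic domains was obtained in \cite{H1,H3}.

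We shall treat every smoothly bounded domain $\Omega$ that is invariant under $U(n)$. Such a domain is the preimage of a planar region $D$ under $w=t+i|z|^2$. Its characteristic points correspond to the corners at which $\partial D$ meets the real axis. Let $\alpha_1,\dots,\alpha_J\in(0,\pi)$ be the interior angles there; the ball has two right angles. For positive integers $A,B$ put
\[
F^\alpha_{A,B}(\nu)=\int_0^\alpha e^{-i\nu\tau}\sin^{A-1}\tau\,\sin^{B-1}(\alpha-\tau)\,d\tau ,
\]
and let $\nu_{A,B}$ be the least value of $|\re\nu|$ over the zeros of $F^{\alpha_1}_{A,B},\dots,F^{\alpha_J}_{A,B}$. For $1\le q\le n-2$ the \emph{critical weight} is
\begin{equation}\label{gamma}
\gamma=\min\Big\{\min_{A\ge q+1,\ B\ge n-q}(\nu_{A,B}-1),\ \min_{B\ge n-q+1}\nu_{q,B},\ \min_{A\ge q+2}\nu_{A,n-q-1}\Big\},
\end{equation}
with $\gamma=\infty$ if $J=0$. Since $\nu_{A,B}\ge1+\sqrt{(2A-1)(2B-1)}$ by Lemma \ref{roots}, only finitely many pairs compete, and $\gamma\ge3$.

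Our main result is the following.

\begin{thms}\label{A}
Let $\Omega\subset\mathbb H^{2n+1}$ be a smoothly bounded $U(n)$-invariant domain. Let $0\le q\le n$, $k\ge0$ and $\beta\in\mathbb R$. On $(0,q)$-forms, the operator
\[ \boxb\colon \St^{k,2}_{\beta+1}(\Omega)\longrightarrow\Sp^k_{\beta-1}(\Omega) \]
is an isomorphism if and only if $1\le q\le n-2$ and $|\beta|<\gamma$.
\end{thms}

The spaces are defined in Section \ref{HN}; the subscript is the power of the distance to the characteristic points. The main theorem of \cite{H2} is the case $\beta=1$, $n\ge4$ on the ball. A remark there indicates, without details, that this case extends to the other domains considered here. On the ball we can say more about $\gamma$.

\begin{thms}\label{B}
For the unit ball, $\gamma\ge5$, and $\gamma=n+2$ when $n=2q+1$. The ratio $\gamma/\sqrt{q(n-q)}$ lies between two positive absolute constants, and it tends to $2$ as $q$ and $n-q$ tend to infinity.
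\end{thms}

So for $n=3$, $q=1$ the exact range is $|\beta|<5$. The solutions that make Theorem \ref{A} sharp also settle the question of global hypoellipticity.

\begin{thms}\label{C}
Let $\Omega$ be as in Theorem \ref{A} and $1\le q\le n-2$. Then $N$ preserves $C^\infty(\overline\Omega)$ if and only if $\partial\Omega$ has no characteristic point. For each characteristic point there is a $\db$-closed $(0,q)$-form $f\in C_0^\infty(\Omega)$ such that neither $Nf$ nor the canonical solution $\dbs Nf$ is smooth at that point. On the unit ball both can be made unbounded if $|q/n-1/2|\ge\epsilon>0$ and $n\ge n_0(\epsilon)$.
\end{thms}

The function spaces and the separation of variables along spheres come from \cite{H1,H2}, and the latter rests on Folland's analysis of the sphere \cite{Folland}. We separate variables in the whole $\db$-complex, and this expresses $N$ exactly through one family of scalar Dirichlet problems on $D$. These are studied by Kondrat'ev's method \cite{Kon}. Jerison \cite{Jerison} found the analogous loss of regularity for the Dirichlet problem at characteristic points.

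\section{The Heisenberg Group}\label{HN}

On $\mathbb H^{2n+1}=\mathbb R_t\times\mathbb C^n_z$ put $L_j=\partial_{z_j}+i\bar z_j\partial_t$, $s=|z|^2$ and $w=t+is$. We use Lebesgue measure, declare the monomials in the $d\bar z_j$ orthonormal, and let vector fields act on the coefficients of forms. With $\iota_j$ the adjoint of $d\bar z_j\wedge$, set
\[
\db=\sum d\bar z_j\wedge\bar L_j,\quad \vartheta_b=-\sum\iota_jL_j,\quad \omega=\sum z_j\,d\bar z_j,\quad \iota=\sum\bar z_j\iota_j .
\]
For a function $\phi(t,s)$ we have $\db\phi=-2i\phi_{\bar w}\,\omega$ and $L_j\phi=2i\bar z_j\phi_w$. On $L^2(\Omega)$ we take the maximal extension of $\db$, its Hilbert space adjoint $\dbs$, and the self-adjoint operator $\boxb=\db\dbs+\dbs\db$. Between weighted spaces, $\boxb$ means $\db\vartheta_b+\vartheta_b\db$.

By averaging and Whitney's theorem on even functions, $\Omega=\{r>0\}$ for a defining function $r$ that is smooth in $(t,s)$. Put $D=\{r>0,\ s>0\}\subset\mathbb C$ and $\partial_+D=\partial D\cap\{s>0\}$. The characteristic set $\mathcal E$ consists of the boundary points $(t_a,0)$, $1\le a\le J$, on the axis $z=0$. At these points $\partial_tr\neq0$. Define
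\[ \dE=\prod_a|w-t_a|^{1/2},\qquad \varrho=r/\dE^2 . \]
Then $\dE$ is comparable to the homogeneous distance to $\mathcal E$, and $s\lesssim\dE^2$. There is $\epsilon_0>0$ such that $s\approx\dE^2$ on the \emph{collar} $\{0<\varrho<\epsilon_0\}$. We use two families of vector fields:
\[
\mathcal H=\{\dE L_j,\ \dE\bar L_j\},\qquad \mathcal V=\{M_{jk},\ \overline M_{jk}\}\cup\varrho\mathcal H,\qquad M_{jk}=\bar z_jL_k-\bar z_kL_j .
\]
Call a function a \emph{symbol} if it is bounded together with all its derivatives along $\mathcal H$. Examples are $\varrho$, $z_j/\dE$ and $X\log\dE$ for $X\in\mathcal H$.

\begin{defn}
Let $L^2_b=\dE^bL^2$. The space $\Sp^k_b$ consists of the forms $u$ with $X_1\cdots X_iu\in L^2_b$ for all $0\le i\le k$ and $X_1,\dots,X_i\in\mathcal H$. For $p=1,2$ the space $\St^{k,p}_b$ consists of the forms $u$ such that
\[
V_1\cdots V_iu\in\Sp^k_b\ \ (0\le i\le p,\ V_1,\dots,V_i\in\mathcal V),\quad \iota u\in\Sp^{k+p}_{b+1},\quad \iota\db u\in\Sp^{k+p-1}_b ,
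\]
and such that $\iota u$, and also $\iota\db u$ if $p=2$, has zero trace on $\partial\Omega\setminus\mathcal E$. Both spaces carry the corresponding Hilbert norms.
\end{defn}

On any set $\{\varrho>\epsilon\}$ the norm of $\St^{k,p}_b$ is equivalent to that of $\Sp^{k+p}_b$.

\begin{rem}
In \cite{H2} the last two conditions are written for the transverse and tangential parts of $u$. On the collar the two formulations agree, because $s^{-1/2}\iota u$ is the transverse part and $\iota\db u=(q+\sum\bar z_j\bar L_j)u$ when $\iota u=0$. Thus $\St^{k,2}_2$ is the space $\dE^2\cdot\St^{k,2}$ of that paper. Here the splitting is used only near the boundary, and the weight is applied to each term of the norm, so that it does not alter the boundary conditions.
\end{rem}

Except in Lemma \ref{extreme}, we assume in Sections \ref{SH}--\ref{SS} that $1\le q\le n-2$.

\section{Spherical Harmonics}\label{SH}

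For $0\le j\le n-2$, $l\ge0$ and $m\ge1$, let $\Phi^j_{l,m}$ be the $U(n)$-module generated by $z_n^l\bar z_1^{m-1}\iota(d\bar z_1\wedge\dots\wedge d\bar z_{j+1})$. Each $P\in\Phi^j_{l,m}$ has harmonic coefficients of bidegree $(l,m)$ and satisfies $\iota P=0$. The form $P'=\bar\partial P-(m+j)s^{-1}\omega\wedge P$ satisfies $\iota P'=0$.

\begin{thm}[Folland \cite{Folland}]
On the unit sphere, $\|P'\|^2=(m+j)(l+n-j-1)\|P\|^2$. The spaces $\Phi^j_{l,m}$, the spaces $(\Phi^j_{l,m})'$ and the space of holomorphic polynomials are mutually orthogonal. In each degree at most $n-2$ they span a dense subspace of the $L^2$ forms annihilated by $\iota$.
\end{thm}

Choose an orthonormal basis of each $\Phi^j_{l,m}$. To a basis element $P$ attach the numbers
\begin{gather*}
A=m+j+1,\quad B=l+n-j-1,\quad \Gamma=(A-1)B,\\
G=\sqrt{AB},\quad \kappa=\tfrac12(B-A),\quad E=AB-\tfrac12(A+B),
\end{gather*}
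and the \emph{block} of forms
\[
e_0=\frac{P}{|z|^{l+m}},\quad e_1=\frac{P'}{\sqrt\Gamma\,|z|^{l+m-1}},\quad e_2=\frac{\omega}{|z|}\wedge e_0,\quad e_3=\frac{\omega}{|z|}\wedge e_1 .
\]
Their degrees are $j$, $j+1$, $j+1$, $j+2$. Each element $P$ of an orthonormal basis of the holomorphic polynomials of degree $l$ gives a further block, with $j=-1$ and $m=1$. It contains only $e_1=P/|z|^l$ and $e_3$. In every block
\[ A+B\ge4,\qquad E\ge G^2/3,\qquad |\kappa|\le G^2,\qquad \Gamma\ge G^2/2\ \text{ if }j\ge0 . \]

All these forms depend only on $z/|z|$. They are orthonormal on the sphere and complete in degrees at most $n-2$. We expand
\[ u=s^{-(n+1)/2}\sum_{\text{blocks}}\ \sum_i u_i(t,s)\,e_i . \]
Up to a constant, $\|u\|^2$ is the sum of the $\|u_i\|^2$ in $L^2(D)$, where $D$ always carries the measure $s^{-2}dt\,ds$. The operators
\[ K=-2is\partial_{\bar w}-\kappa-1,\qquad \Kd=-2is\partial_w-\kappa \]
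are formal adjoints, and $Ks^c=s^c(K+c)$, $\Kd s^c=s^c(\Kd-c)$.

\begin{lemma}\label{complex}
Off the axis, $\db$ acts on each block as the complex $u_0\mapsto(u_1,u_2)\mapsto u_3$ given by
\[
\bar\partial_0u_0=\big(\sqrt\Gamma s^{-1/2}u_0,\ Ks^{-1/2}u_0\big),\qquad \bar\partial_1(u_1,u_2)=s^{-1/2}\big(Ku_1-\sqrt\Gamma u_2\big).
\]
\end{lemma}

\begin{proof}
For $\phi=\phi(t,s)$ we have
\[
\db(\phi P)=s^{-1}\big(-2is\phi_{\bar w}+(m+j)\phi\big)\,\omega\wedge P+\phi P',\qquad \db(\phi\,\omega\wedge P)=-\phi\,\omega\wedge P' ,
\]
and $\db(\phi\,\omega\wedge P')=0$. The first identity, with $\phi=s^{-(n+1+l+m)/2}u_0$, gives $\bar\partial_0$. The second gives the term in $u_2$, and the term in $u_1$ is then forced by $\db^2=0$. For $j=-1$ use the first identity with $P'=0$ and $\phi=s^{-(n+1+l)/2}u_1$.
\end{proof}

A function on $D$ satisfies the \emph{Dirichlet condition} if its extension by zero is locally $H^1$ in the open upper half plane.

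\begin{lemma}\label{domain}
In degrees at most $n-2$, $\db$ is the direct sum of the maximal realisations of $\bar\partial_0$ and $\bar\partial_1$ on $D$. An $L^2$ form $u$ of degree at most $n-1$ in the closed span of the blocks lies in $\Dom(\dbs)$ if and only if $\vartheta_bu\in L^2$ and all its coefficients $u_2,u_3$ satisfy the Dirichlet condition.
\end{lemma}

\begin{proof}
Let $\chi$ vanish near $0$ and equal $1$ on $[1,\infty)$. The gradient of $\chi(|z|/\delta)$ has $L^2(\Omega)$ norm $O(\delta^{n-1})$. Hence an identity $\db u=v$ between $L^2$ forms that holds off the axis holds on $\Omega$. This proves the first claim.

Together with Friedrichs' lemma, the same cutoff shows that forms smooth on $\overline\Omega$ and vanishing near the axis are dense in $\Dom(\db)$. Against such a form we integrate by parts block by block, and the boundary terms involve only $u_2,u_3$. So the conditions are sufficient. Conversely, let $u\in\Dom(\dbs)$ and test against such forms in one block. The zero extensions of $u_2,u_3$ then have locally square integrable images under the elliptic operator $\Kd$, so they are locally $H^1$.
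\end{proof}

A $(0,q)$-form meets three kinds of block, and all the pairs listed below occur.
\begin{center}
\begin{tabular}{clll}
kind & coefficients & $j$ & pairs $(A,B)$\\ \hline
I & $u_0$ & $q$ & $A\ge q+2$, $B\ge n-q-1$\\
II & $u_1,u_2$ & $q-1$ & $A\ge q+1$, $B\ge n-q$\\
III & $u_3$ & $q-2$ & $A\ge q$, $B\ge n-q+1$ (only $A=1$ if $q=1$)
\end{tabular}
\end{center}
Thus $\gamma$ is the minimum of $\nu_{A,B}$ over kinds I and III and of $\nu_{A,B}-1$ over kind II. By Lemma \ref{complex}, the equation $\boxb u=f$ reads
\begin{equation}\label{system}
\begin{aligned}
sf_0&=\big((\Kd+\tfrac12)(K-\tfrac12)+\Gamma\big)u_0, \\
sf_1&=\big((\Kd+1)K+\Gamma\big)u_1-\sqrt\Gamma u_2,\\
sf_2&=\big((K-1)\Kd+\Gamma\big)u_2-\sqrt\Gamma u_1,\\
sf_3&=\big((K-\tfrac12)(\Kd+\tfrac12)+\Gamma\big)u_3 .
\end{aligned}
\end{equation}
For $u\in\Dom(\boxb)$, Lemma \ref{domain} shows that $(K-\frac12)u_0$, $Ku_1$, $u_2$ and $u_3$ satisfy the Dirichlet condition.

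The scalar operator that governs a block is
\begin{equation}\label{H}
H=K\Kd+\Gamma=s^2\big((-i\partial_t-\kappa/s)^2-\partial_s^2\big)+E .
\end{equation}
Let $Q$ be its form, $\cW$ the completion of $C_0^\infty(D)$ under $Q$, and $\cW'$ the antidual of $\cW$. Then $Q(y)=\|\Kd y\|^2+\Gamma\|y\|^2\ge E\|y\|^2$. So $\cW$ is the domain of the minimal realisation of $\Kd$, and $R=H^{-1}\colon\cW'\to\cW$ is an isometry.

\section{The Model Sector}\label{MS}

Fix a pair $(A,B)$ with $A+B\ge4$ and a corner $t_a$ of angle $\alpha$. We suppose that $D$ lies along the real axis to the right of $t_a$. In the other case we reflect in $t$, which interchanges $A$ and $B$ in \eqref{H}. This is harmless, because the zeros of $F^\alpha_{A,B}$ are symmetric under $\nu\mapsto-\bar\nu$ and those of $F^\alpha_{B,A}$ are their complex conjugates.

Put $w-t_a=e^{x+i\theta}$ and $y=e^{-i\kappa\theta}v$. Since $dt/s=\cot\theta\,dx-d\theta$, the form $Q$ becomes the form, with respect to $dx\,d\theta$, of
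\[ \cA=-\partial_\theta^2+(-i\partial_x-\kappa\cot\theta)^2+E\csc^2\theta . \]
On the strip $\Sigma=\mathbb R\times(0,\alpha)$, Hardy's inequality shows that this form defines the norm of $H^1_0(\Sigma)$, up to equivalence. We have $\cA(e^{\nu x/2}V(\theta))=e^{\nu x/2}\cA(\nu)V$, where
\[ \cA(\nu)=-\partial_\theta^2+(i\nu/2+\kappa\cot\theta)^2+E\csc^2\theta\colon H^1_0(0,\alpha)\to H^{-1}(0,\alpha). \]
For $\nu=b+2i\xi$,
\begin{equation}\label{real}
\re(\cA(\nu)V,V)=\int_0^\alpha|V'|^2+\Big((\kappa\cot\theta-\xi)^2+E\csc^2\theta-\frac{b^2}4\Big)|V|^2\,d\theta .
\end{equation}

\begin{lemma}\label{roots}
\begin{enumerate}
\item[(a)] $\cA(\nu)$ is invertible if and only if $F^\alpha_{A,B}(\nu)\ne0$. At a zero its kernel is spanned by
$V_\nu(\theta)=e^{i\nu\theta/2}(\sin\theta)^{1-(A+B)/2}F^\theta_{A,B}(\nu)$.
\item[(b)] Every zero satisfies $|\re\nu|\ge1+\sqrt{(2A-1)(2B-1)}$. If $\alpha=\pi/2$, then $|\re\nu|\ge3+\sqrt{(2A-1)(2B-1)}$, and this bound is attained when $A=B$.
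\item[(c)] There are infinitely many zeros, and finitely many in each vertical strip. If $A\ne B$, only finitely many are real.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $\cA(0)$ is invertible and $\cA(\nu)-\cA(0)$ is compact, so it suffices to find the kernel. Take $t_a=0$ and $0<\theta<\pi/2$, and put
\[ \phi=\int_0^1(\sigma w+(1-\sigma)\bar w)^{(\nu-A-B)/2}\,\sigma^{B-1}(1-\sigma)^{A-1}\,d\sigma . \]
Integrals of this type are familiar from the theory of Heisenberg harmonics; see \cite{GK}. One integration by parts gives $(w-\bar w)\phi_{w\bar w}+B\phi_{\bar w}-A\phi_w=0$, which is the equation $H(s^{(A+B)/2}\phi)=0$. Deform the segment from $\bar w$ to $w$ into the arc $we^{-2i\tau}$, $0\le\tau\le\theta$. This shows that $s^{(A+B)/2}\phi$ is a nonzero constant times $e^{-i\kappa\theta}e^{\nu x/2}V_\nu(\theta)$. So $V_\nu$ solves the differential equation, and by analyticity it does so on $(0,\pi)$.

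The exponents of the equation at $\theta=0$ are $\frac{A+B}2$ and $1-\frac{A+B}2$, and $V_\nu$ has the first. Hence a kernel element is a multiple of $V_\nu$, and one exists exactly when $V_\nu(\alpha)=0$.

(b) Let $2\mu=1+\sqrt{(2A-1)(2B-1)}$, so that $\mu(\mu-1)=E$. The operator $-\partial_\theta^2+E\csc^2\theta$ has the positive eigenfunction $\sin^\mu\theta$ on $(0,\pi)$, with eigenvalue $\mu^2$. On $(0,\pi/2)$ it has the positive eigenfunction $\sin^\mu\theta\cos\theta$, with eigenvalue $(\mu+1)^2$. These eigenvalues are lower bounds for its form, so \eqref{real} gives both inequalities. If $A=B$ then $\kappa=0$, and the second eigenfunction lies in the kernel of $\cA(2\mu+2)$.

(c) We have
\begin{equation}\label{coercive}
(\kappa\cot\theta-\xi)^2+E\csc^2\theta\ge E\xi^2/(E+\kappa^2),
\end{equation}
so \eqref{real} bounds the zeros in a vertical strip. The function $F^\alpha_{A,B}$ has exponential type and tends to $0$ along the real axis in both directions. If it had finitely many zeros, it would be a polynomial times an exponential, which is impossible. If $A\ne B$, integration by parts gives $|F^\alpha_{A,B}(\nu)|\sim c|\nu|^{-\min(A,B)}$ for real $\nu\to\pm\infty$, with $c>0$.
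\end{proof}

Put $W_b=e^{bx/2}H^1_0(\Sigma)$ and $W_b'=e^{bx/2}H^{-1}(\Sigma)$.

\begin{lemma}\label{strip}
If $F^\alpha_{A,B}$ has no zero with $\re\nu=b$, then $\cA\colon W_b\to W_b'$ is an isomorphism. If it has no zero with $b_1\le\re\nu\le b_2$, the two inverses agree on $W'_{b_1}\cap W'_{b_2}$.
\end{lemma}

\begin{proof}
By \eqref{real} and \eqref{coercive}, $\re(\cA(\nu)V,V)\gtrsim\|V'\|^2+(1+\xi^2)\|V\|^2$ for bounded $b$ and large $|\xi|$. With Lemma \ref{roots}(a), this bounds $\cA(\nu)^{-1}$ uniformly on any closed vertical strip without zeros, from the dual of the norm on the right to that norm. The first claim follows by Fourier transform in $x$. The second follows from Cauchy's theorem for data in $C_0^\infty(\Sigma)$, and then by density.
\end{proof}

Near the corner, $D=\{0<\theta<\alpha(x)\}$ with $\alpha(x)-\alpha$ and $\alpha'(x)$ both $O(e^x)$. Replace $\theta$ by $\theta\alpha/\alpha(x)$. On a half strip $x<x_0$ the form $Q$ then becomes the form of $\cA+\cB$, where
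\[ |(\cB v,v')|\le C\int_{x<x_0}e^x\big(|\nabla v|+|v|/\theta\big)\big(|\nabla v'|+|v'|/\theta\big)\,dx\,d\theta \]
and the coefficients of $\cB$ are set to zero for $x\ge x_0$. By Hardy's inequality,
\begin{equation}\label{pert}
\cB\colon W_b\to W'_{b+2}\ \text{ is bounded},\qquad \|\cB\|_{W_b\to W_b'}=O(e^{x_0}).
\end{equation}
Note also that $\dE\approx e^{x/2}$ near the corner.

\section{Global Estimates}\label{GB}

\begin{lemma}\label{R}
Fix $b\in\mathbb R$. The operators $G^2R$, $G\Kd R$, $GRK$ and $\Kd RK$ are bounded in the norm of $L^2_b(D)$, uniformly over all blocks with $\nu_{A,B}>|b|$.
\end{lemma}

\begin{proof}
The list is closed under adjoints, so we may take $b\ge0$. We claim that
\begin{equation}\label{Rb}
\|\dE^{-b}Rg\|_{\cW}\le C\|\dE^{-b}g\|_{\cW'} .
\end{equation}
First fix $(A,B)$ and let $y=Rg$. Then $\|y\|_\cW$ is bounded by the right side, which settles the estimate away from the corners. At a corner take a cutoff $\chi(x)$ supported in $x<x_0$ and equal to $1$ for $x<x_0-1$. The function $v\in W_0$ representing $\chi y$ satisfies $\cA v=g'-\cB v$, where $g'$ represents $\chi g+[H,\chi]y$ and is controlled in $W_b'$. Both terms are supported in $x\le x_0$. If $v$ is controlled in $W_{b'}$ with $0\le b'<b$, then \eqref{pert} and Lemma \ref{strip} control it in $W_{\min(b'+2,b)}$. Finitely many steps give \eqref{Rb}, with $C$ depending on $(A,B)$.

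For uniformity we use Agmon's identity \cite{Agmon}. Since $s|\nabla\log\dE|\le J/2$, every $y_1\in\cW$ satisfies
\[
\re Q(\dE^by_1,\dE^{-b}y_1)=Q(y_1)-b^2\big\|s|\nabla\log\dE|\,y_1\big\|^2\ge\Big(1-\frac{J^2b^2}{4E}\Big)Q(y_1).
\]
Taking $y_1=\dE^{-b}y$ gives \eqref{Rb} with $C=2$ when $E\ge J^2b^2/2$. Only finitely many pairs remain.

The maps $\Kd\colon\cW\to L^2$ and $K\colon L^2\to\cW'$ have norm at most $1$. The inclusions $\cW\subset L^2\subset\cW'$ have norm at most $\sqrt3/G$. Conjugation by $\dE^b$ changes $K$ and $\Kd$ by bounded functions independent of the block. The lemma now follows from \eqref{Rb}.
\end{proof}

\begin{thm}\label{global}
On $(0,q)$-forms $\boxb$ has a bounded inverse $N$ on $L^2$, which preserves each block. If $|\beta|<\gamma$, then for $f\in L^2\cap L^2_{\beta-1}$ in a single block
\begin{equation}\label{basic}
G^2\|Nf\|_{L^2_{\beta+1}}\le C\|f\|_{L^2_{\beta-1}},
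\end{equation}
with $C$ independent of the block.
\end{thm}

\begin{proof}
For $\Gamma>0$ put $T=\Gamma^{-1}(1-\Kd RK)$; this is the commutation formula of \cite{Deift}. From $K\Kd=H-\Gamma$ we get $KT=RK$. Hence $KT$ maps $L^2$ into $\cW$ and $(\Kd K+\Gamma)T=1$.

By Lemma \ref{domain}, the domain of $\bar\partial_0$ is $s^{1/2}$ times the maximal domain of $K$. The domain of $\bar\partial_1^*$ is the closure of $C_0^\infty(D)$ in the graph norm, which is $s^{1/2}\cW$. The Laplacians of kinds I and III are $\bar\partial_0^*\bar\partial_0$ and $\bar\partial_1\bar\partial_1^*$, so their inverses are
\[ N_{\rm I}=s^{1/2}Ts^{1/2},\qquad N_{\rm III}=s^{1/2}Rs^{1/2}. \]
If $Ku_1=\sqrt\Gamma u_2$ and $\Gamma>0$, then $(u_1,u_2)=\bar\partial_0(\Gamma^{-1/2}s^{1/2}u_1)$. So the complex is exact in the middle, and the Hodge decomposition gives
\[ N_{\rm II}=(\bar\partial_0N_{\rm I})(\bar\partial_0N_{\rm I})^*+(\bar\partial_1^*N_{\rm III})(\bar\partial_1^*N_{\rm III})^*=U_0sU_0^*+U_1sU_1^*, \]
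where
\[ U_0=\begin{pmatrix}\sqrt\Gamma\,T\\ RK\end{pmatrix},\qquad U_1=\begin{pmatrix}\Kd R\\ -\sqrt\Gamma R\end{pmatrix}. \]
By Lemma \ref{R}, on $L^2_b(D)$ with $|b|<\nu_{A,B}$ the operators $T,R$ have norm $O(G^{-2})$, and $U_i,U_i^*$ have norm $O(G^{-1})$. Taking $b=0$ shows that $N$ is bounded. Multiplication by $s^{1/2}$ maps $L^2_b$ into $L^2_{b+1}$. So \eqref{basic} follows on taking $b=\beta$ for kinds I and III, and $b=\beta\pm1$ for kind II. These values are allowed because $|\beta|<\gamma$.
\end{proof}

\section{Local Estimates}\label{LE}

Fix a weight $b$. For $\epsilon\le\epsilon_0$ and a function $y$ on $D$ put
\[
|y|_{k,\epsilon}=\sum_{i\le k}\ \sum_{Y_1,\dots,Y_i\in\{K,\Kd\}}G^{k-i}\big\|\dE^{-b}Y_1\cdots Y_iy\big\|_{L^2(D\cap\{\varrho<\epsilon\})},
\]
so that $G|y|_{k,\epsilon}\le|y|_{k+1,\epsilon}$. Let $K_1=K+c_1$ and $K_2=\Kd+c_2$, with real constants $|c_i|\le1$, and put
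\[ [y]_{k,p,\epsilon}=|K_1y|_{k+p-1,\epsilon}+\sum_{i=0}^pG^{p-i}|\varrho^iy|_{k+i,\epsilon}. \]
We take $K_1=K-\frac12$ for a coefficient $u_0$ and $K_1=K$ for a coefficient $u_1$. Lemma \ref{compare} expresses the norms of Section \ref{HN} on the collar in these terms. In this section $\epsilon<\epsilon'\le\epsilon_0$, constants do not depend on the block, and each estimate includes the assertion that its left side is finite when its right side is.

\begin{lemma}\label{dir}
Let $y$ satisfy the Dirichlet condition and let $\mathcal P=K_1K_2+\Gamma$. Then
\begin{enumerate}
\item[(a)] $|y|_{k+2,\epsilon}\lesssim|\mathcal Py|_{k,\epsilon'}+G^{k+2}|y|_{0,\epsilon'}$;
\item[(b)] $|y|_{k+1,\epsilon}\lesssim|\phi|_{k,\epsilon'}+G^{k+1}|y|_{0,\epsilon'}$ if $\mathcal Py=K_1\phi$;
\item[(c)] $|y|_{k+1,\epsilon}\lesssim|K_1y|_{k,\epsilon'}+G^{k+1}|y|_{0,\epsilon'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
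Cover $D\cap\{\varrho<\epsilon\}$ by discs $|w-w_0|<\delta s_0/G$, where $s_0=\operatorname{Im}w_0$, whose doubles have bounded overlap. For small fixed $\delta$ the doubles lie in $\{\varrho<\epsilon'\}$, and $\dE$ is comparable to a constant on each. Substitute $w=w_0+s_0(\eta_1+i\eta_2)/G$ and $y=e^{i\kappa t/s_0}\tilde y$. Then $G^{-1}K$ and $G^{-1}\Kd$ become
\[ (1+\eta_2/G)(\pm\partial_{\eta_2}-i\partial_{\eta_1})+\kappa G^{-2}\eta_2+O(G^{-1}), \]
the last term being a constant. As $|\kappa|\le G^2$, the coefficients are uniformly bounded in $C^\infty$. The rescaled boundary curves are uniformly smooth. Therefore $G^{-k}|y|_k$ becomes the ordinary $H^k$ norm, up to a factor independent of $k$, and $G^{-2}\mathcal P$ and $G^{-2}K_2K_1$ become uniformly elliptic.

Now apply the classical local estimate for the Dirichlet problem, with data in $H^k$ for (a) and in $H^{k-1}$ for (b). For (c) apply it to $K_2K_1y=K_2(K_1y)$. Squaring and summing over the discs finishes the proof.
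\end{proof}

\begin{lemma}\label{neu}
Suppose $A\ge2$, $g\in L^2(D)$, and $K_1g$ satisfies the Dirichlet condition. Put $\phi=(K_2K_1+\Gamma)g$. Then
\[ [g]_{k,2,\epsilon}\lesssim|\phi|_{k,\epsilon'}+G^{k+2}|g|_{0,\epsilon'} . \]
\end{lemma}

\begin{proof}
We shrink the collar at each step and omit it from the notation. Let $y=K_1g$, and let $\chi$ be a cutoff on a hyperbolic disc of small fixed radius. Integration by parts gives
\[ \|\chi y\|^2=(K_1g,\chi^2y)=(g,\chi^2(\phi-\Gamma g))+O\big(\|g\|_{L^2(\operatorname{supp}\chi)}\|\chi y\|\big). \]
Summing over discs, $|y|_0\lesssim G^{-1}|\phi|_0+G|g|_0$. Since $\mathcal Py=K_1\phi$, Lemma \ref{dir}(b) bounds $|y|_{k+1}$ as required. Next, $\Gamma g=\phi-K_2y$ and $\Gamma\ge G^2/2$ give the bound for $G^2|g|_k$.

Put $\varrho'=-2is\varrho_{\bar w}$. Then
\[ K_1(\varrho g)=\varrho y+\varrho'g,\qquad K_1(\varrho^2g)=\varrho^2y+2\varrho'\varrho g . \]
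These identities hold across $\partial_+D$ for the zero extensions, as one sees by cutting off where $\varrho<\delta$ and letting $\delta\to0$. So $\varrho g$ and $\varrho^2g$ satisfy the Dirichlet condition. Lemma \ref{dir}(c) now bounds $G|\varrho g|_{k+1}$, and then $|\varrho^2g|_{k+2}$.
\end{proof}

\begin{cor}\label{regularity}
If $|\beta|<\gamma$ and $f\in L^2\cap\Sp^k_{\beta-1}$, then $Nf\in\St^{k,2}_{\beta+1}$ and
\[ \|Nf\|_{\St^{k,2}_{\beta+1}}\lesssim\|f\|_{\Sp^k_{\beta-1}} . \]
\end{cor}

\begin{proof}
Let $u=Nf$ and $b=\beta+1$. In one block put
\[ \Lambda_k=\sum_i\big(|sf_i|_{k,\epsilon_0}+G^{k+2}|u_i|_{0,\epsilon_0}\big), \]
so that $G\Lambda_{k-1}\le\Lambda_k$. We claim that for each $\epsilon<\epsilon_0$
\[ [u_0]_{k,2,\epsilon}+[u_1]_{k,2,\epsilon}+|u_2|_{k+2,\epsilon}+|u_3|_{k+2,\epsilon}\lesssim\Lambda_k . \]
For $u_0$ and $u_3$ this follows from \eqref{system} and Lemmas \ref{neu} and \ref{dir}(a). For $(u_1,u_2)$ we use induction on $k$. The bound $G|u_2|_k\lesssim\Lambda_k$ is trivial for $k=0$, and otherwise follows from the case $k-1$. Lemma \ref{neu} then bounds $[u_1]_{k,2}$, and in particular $G|u_1|_k$. Lemma \ref{dir}(a) then bounds $|u_2|_{k+2}$. This proves the claim.

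By \eqref{basic}, the second term of $\Lambda_k$ is at most $CG^k$ times the $L^2_{\beta-1}$ norm of $f$ in that block. So Lemma \ref{compare} gives $\sum\Lambda_k^2\lesssim\|f\|^2_{\Sp^k_{\beta-1}}$, and with it the estimate on $\{\varrho<\epsilon\}$. The boundary conditions hold by Lemma \ref{domain}.

It remains to treat $\{\varrho>\epsilon/2\}$, which contains the part of the axis inside $\Omega$. Cover it by homogeneous balls $B$ of centre $p$ and radius $\delta\dE(p)$. For small $\delta$ we can arrange that the doubles $2B$ lie in $\Omega$, have bounded overlap, and satisfy $\dE\approx\dE(p)$. For $0<q<n$, Folland and Stein \cite{FS} proved that an $L^2$ form $u$ on a ball has $k+2$ horizontal derivatives in $L^2$ on the half ball, with the corresponding estimate, whenever $\boxb u$ has $k$. After translation and dilation this reads
\[ \|u\|_{\Sp^{k+2}_{\beta+1}(B)}\lesssim\|f\|_{\Sp^k_{\beta-1}(2B)}+\|u\|_{L^2_{\beta+1}(2B)} . \]
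Square, sum and use \eqref{basic}.
\end{proof}

\section{Singular Solutions}\label{SS}

Fix a characteristic point $(t_a,0)$ and let $\delta_h(t,z)=(t_a+h^2(t-t_a),hz)$. As $h\to0$ the regions $\delta_h^{-1}D$ tend to an open sector of angle $\alpha=\alpha_a$. Let $\Omega_0$ be the preimage of this sector under $w$. We keep the convention of Section \ref{MS} about the side on which $D$ lies.

\begin{lemma}\label{sing}
Let $\nu$ be a zero of $F^\alpha_{A,B}$ with $\re\nu>0$, and put $y_0=e^{-i\kappa\theta}e^{\nu x/2}V_\nu(\theta)$. There is $g\in C_0^\infty(D)$ such that $y=Rg$ satisfies $h^{-\nu}y\circ\delta_h\to y_0$ in $H^1_{\rm loc}$ of the open sector.
\end{lemma}

\begin{proof}
Choose $b\in(\re\nu,\re\nu+2)$ that is not the real part of a zero. Put $\cW_b=|w-t_a|^{b/2}\cW$ and $\cW_b'=|w-t_a|^{b/2}\cW'$. By Lemma \ref{strip} and \eqref{pert}, $\cA+\cB\colon W_b\to W_b'$ is invertible if $x_0$ is sufficiently negative.

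Take cutoffs $\chi_0,\chi_1,\chi_2$, depending on $x$, supported in $x<x_0$ and equal to $1$ near the corner, with $\chi_{i+1}=1$ on $\operatorname{supp}\chi_i$. With the identifications of Section \ref{MS}, define
\[ S=\chi_2(\cA+\cB)^{-1}\chi_1+(1-\chi_0)R(1-\chi_1)\colon\cW_b'\to\cW_b . \]
The error $HS-1$ consists of commutators with $\chi_0$ and $\chi_2$. They map boundedly into functions in $L^2(dx\,d\theta)$ supported in a bounded range of $x$, so the error is compact by Rellich's lemma. Hence $H\cW_b$ is closed and of finite codimension in $\cW_b'$. Since $C_0^\infty(D)$ is dense, $\cW_b'=H\cW_b+C_0^\infty(D)$.

Let $y_1\in\cW$ be the function represented on the straightened strip by $\chi_0e^{\nu x/2}V_\nu$. As $\cA(e^{\nu x/2}V_\nu)=0$ and $b<\re\nu+2$, \eqref{pert} gives $Hy_1\in\cW_b'$. Write $Hy_1=Hy_2+g$ with $y_2\in\cW_b$ and $g\in C_0^\infty(D)$. Then $Rg=y_1-y_2$. Under the rescaling $y_1$ tends to $y_0$, and $y_2$ tends to $0$ because $b>\re\nu$.
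\end{proof}

Say that a form $u$ has \emph{order} $\lambda\in\mathbb C$ if $h^{-\lambda}u\circ\delta_h$ converges in $L^2_{\rm loc}(\Omega_0)$ to a nonzero limit, the composition being taken coefficientwise. Such a form has the following properties.
\begin{enumerate}
\item[(O1)] It is not in $L^2_{\beta+1}$ if $\beta\ge\re\lambda+n$. Indeed, each small dyadic shell contributes at least $ch^{2(\re\lambda+n-\beta)}$ to the squared norm.
\item[(O2)] It is unbounded if $\re\lambda<0$.
\item[(O3)] It is not smooth at $(t_a,0)$ unless $\lambda$ is a nonnegative integer, by Taylor's formula.
\end{enumerate}

\begin{cor}\label{forms}
Take a block meeting degree $q$, and $\nu$ as in Lemma \ref{sing}. There is $f\in C_0^\infty(\Omega)$ in this block such that $Nf$ has order $\nu-n$ for kinds I and III, and order $\nu-n-1$ for kind II. For kind III, $f$ is $\db$-closed and $\dbs Nf$ has order $\nu-n-1$.
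\end{cor}

\begin{proof}
With $g$ and $y$ from Lemma \ref{sing}, we have $T\Kd g=\Kd y$ when $\Gamma>0$. The formulas in the proof of Theorem \ref{global} give
\begin{gather*}
N_{\rm I}(s^{-1/2}\Kd g)=s^{1/2}\Kd y,\qquad N_{\rm III}(s^{-1/2}g)=s^{1/2}y,\\
N_{\rm II}\,\bar\partial_1^*(s^{-1/2}g)=\bar\partial_1^*(s^{1/2}y)=(\Kd y,-\sqrt\Gamma y).
\end{gather*}
The last equality also computes $\dbs Nf$ for kind III, including when $\Gamma=0$. The operator $\Kd$ commutes with dilations. Moreover $\Kd y_0\ne0$, since otherwise $s^\kappa y_0$ would be a nonzero antiholomorphic function vanishing on a ray. Multiplying by the factor $s^{-(n+1)/2}$ gives the stated orders.
\end{proof}

The remaining degrees fail for simpler reasons. The forms used for $q=n-1$ are cut-off versions of those in \cite{H4}.

\begin{lemma}\label{extreme}
If $n\ge1$ and $q\in\{0,n-1,n\}$, then $\boxb\colon\St^{k,2}_{\beta+1}\to\Sp^k_{\beta-1}$ is not bounded below for any $k,\beta$.
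\end{lemma}

\begin{proof}
For $q=0$, the CR function $\prod_a(w-t_a)^\ell$ lies in the kernel when $\ell$ is large.

For $q=n$, the operator acts on the single coefficient as $-\sum\bar L_jL_j$. After a group translation, take $u=\chi\,(1+i\bar w)^{-\tau}d\bar z_1\wedge\dots\wedge d\bar z_n$, where $\chi$ is supported in $\Omega$ and equals $1$ near $0\in\Omega$. We have $L_j\bar w=0$, and $|1+i\bar w|>1$ off the origin. So as $\tau\to\infty$ every derivative of $\boxb u$ decays exponentially, while $\|u\|$ is bounded below by a power of $\tau$.

For $q=n-1\ge1$, let $s_1=\max_{\overline D}s$. Take $\chi_0(s)$ equal to $0$ near $s=0$ and to $1$ for $s\ge s_1/2$. Put $\chi=\chi_0-\eta\,r\,\partial_{\bar w}\chi_0/r_{\bar w}$, where $\eta$ is a cutoff equal to $1$ near $\partial_+D$ and supported where $r_{\bar w}\ne0$. Then $\chi_{\bar w}=0$ on $\partial_+D$. The form $u=\chi s^{-n}e^{-i\tau w}\,\iota(d\bar z_1\wedge\dots\wedge d\bar z_n)$ satisfies
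\[ \iota u=0,\qquad \vartheta_bu=0,\qquad \db u=-2i\chi_{\bar w}s^{1-n}e^{-i\tau w}\,d\bar z_1\wedge\dots\wedge d\bar z_n . \]
It vanishes near the axis and meets both boundary conditions. The norm of $\boxb u$ is $O(\tau^{k+1}e^{\tau s_1/2})$, whereas $\|u\|\gtrsim e^{3\tau s_1/4}$.
\end{proof}

\section{The Isomorphism Theorem}\label{MN}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{extreme} we may assume $1\le q\le n-2$. The operator $\boxb\colon\St^{k,2}_{\beta+1}\to\Sp^k_{\beta-1}$ is bounded for every $\beta$. This is clear off the collar, and on the collar it follows from \eqref{system} and Lemma \ref{compare}. In the same way, Lemma \ref{complex} shows that $\db u$, $\vartheta_bu$, $\vartheta_b\db u$ and $\db\vartheta_bu$ lie in $L^2$ when $u\in\St^{0,2}_2$. Hence, by Lemma \ref{domain},
\begin{equation}\label{incl}
\St^{0,2}_2\subset\Dom(\boxb).
\end{equation}

\emph{Suppose $|\beta|<\gamma$.} For a large integer $\ell$ put
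\[ \psi_\delta=\prod_a\Big(\frac{w-t_a}{w-t_a+i\delta}\Big)^\ell . \]
These CR functions are symbols uniformly in $\delta>0$, and they tend to $1$ with all derivatives away from $\mathcal E$ as $\delta\to0$. They commute with $\iota$ and $\db$. By dominated convergence, multiplication by $\psi_\delta$ tends strongly to the identity on $\Sp^k_{\beta-1}$ and on $\St^{k,2}_{\beta+1}$. It maps these spaces into $L^2$ and $\St^{0,2}_2$ respectively.

So Corollary \ref{regularity} extends $N$ to a bounded right inverse of $\boxb$. For $u\in\St^{k,2}_{\beta+1}$, \eqref{incl} gives $N\boxb(\psi_\delta u)=\psi_\delta u$. Letting $\delta\to0$ shows that $N$ is also a left inverse.

\emph{Suppose $|\beta|\ge\gamma$.} Choose a corner, a block and a zero at which the minimum \eqref{gamma} is attained. Corollary \ref{forms} gives $f\in C_0^\infty(\Omega)$ such that $u=Nf$ has order $\lambda$ with $\re\lambda=\gamma-n$.

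If $\beta\ge\gamma$, then $\beta>1$, and by \eqref{incl} the only possible preimage of $f$ is $u$. By (O1), $u\notin L^2_{\beta+1}$. So $\boxb$ is not surjective.

If $\beta\le-\gamma$, suppose that $\boxb$ is an isomorphism. For $\phi\in C_0^\infty(\Omega)$ we already know that $N\phi\in\St^{k,2}_2\subset\St^{k,2}_{\beta+1}$. Hence
\begin{equation}\label{dual}
|(u,\phi)|=|(f,N\phi)|\lesssim\|N\phi\|_{L^2_{\beta+1}}\lesssim\|\phi\|_{\Sp^k_{\beta-1}} .
\end{equation}
Choose $\phi_0\in C_0^\infty(\Omega_0)$ with small support and nonzero pairing with the limit of $h^{-\lambda}u\circ\delta_h$. Put $\phi_h=h^{\beta-n-2}\phi_0\circ\delta_h^{-1}$. For small dyadic $h$ these forms have disjoint supports in $\Omega$ and bounded norms in $\Sp^k_{\beta-1}$, while $|(u,\phi_h)|\gtrsim h^{\beta+\gamma}\ge1$. Summing $\ell$ of them with suitable unimodular coefficients in \eqref{dual} gives $\ell\lesssim\sqrt\ell$ for all $\ell$, a contradiction.
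\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{roots}(b), $\gamma$ is at least the smallest of
\begin{gather*}
2+\sqrt{(2q+1)(2n-2q-1)},\\
3+\sqrt{(2q-1)(2n-2q+1)},\qquad 3+\sqrt{(2q+3)(2n-2q-3)} .
\end{gather*}
This gives $\gamma\ge5$ and the lower bounds for the ratio. If $n=2q+1$, the first number equals $n+2$ and is attained at $A=B=q+1$, while the other two are larger. The upper bounds follow from $\gamma\le\nu_{q,n-q+1}$ and Lemma \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $\mathcal E$ is empty, then $\dE=1$ and $\bigcap_k\Sp^k_0=C^\infty(\overline\Omega)$, so $N$ preserves this space by Theorem \ref{A}. Otherwise take a block of kind III with $A=q$ and $B\ne q$. Lemma \ref{roots} provides a nonreal zero with positive real part at each corner, and Corollary \ref{forms} and (O3) apply.

On the ball take $(A,B)=(q,n-q+1)$ and a zero with $\re\nu=\nu_{A,B}$. If $|q/n-1/2|\ge\epsilon$, then $4AB\le(1-4\epsilon^2)n^2+4n$. So Lemma \ref{upper} gives $\nu_{A,B}<n$ for $n\ge n_0(\epsilon)$; use its first claim when $\min(A,B)$ is bounded and its second otherwise. Now apply Corollary \ref{forms} and (O2).
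\end{proof}

The estimate of \cite{H2} for the inhomogeneous equation extends in the same way.

\begin{cor}
Let $1\le q\le n-2$ and $1\le\beta<\gamma$. If $f\in\Sp^k_{\beta-1}$ is a $\db$-closed $(0,q)$-form, then $\varphi=\dbs Nf$ solves $\db\varphi=f$, and $\|\varphi\|_{\St^{k,1}_\beta}\lesssim\|f\|_{\Sp^k_{\beta-1}}$.
\end{cor}

\begin{proof}
Since $f\in L^2$ is closed, the Hodge decomposition gives $\db\varphi=f$. With $u=Nf$, the coefficients of $\varphi$ are $s^{-1/2}(\sqrt\Gamma u_1+\Kd u_2)$ and $(\Kd,-\sqrt\Gamma)s^{-1/2}u_3$. By Lemma \ref{compare}, $\vartheta_b$ therefore maps $\St^{k,2}_{\beta+1}$ boundedly into $\St^{k,1}_\beta$. Apply Theorem \ref{A}.
\end{proof}

\begin{rem}
Formula \eqref{gamma} determines $\gamma$ from finitely many explicit entire functions. We have not proved that the minimum always occurs at one of the three pairs with $A+B=n+1$, although it does on the ball when $n=2q+1$.
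\end{rem}

\appendix
\section{Comparison of Norms}

\begin{lemma}\label{compare}
For forms of degree at most $n-2$, and with all sums taken over the blocks and their coefficients,
\[ \sum G^{2k}\|u_i\|^2_{L^2_b(D)}\lesssim\|u\|^2_{\Sp^k_b(\Omega)} . \]
On $\Omega\cap\{\varrho<\epsilon\}$ with $\epsilon\le\epsilon_0$ we have $\|u\|^2_{\Sp^k_b}\approx\sum|u_i|^2_{k,\epsilon}$ and
\[ \|u\|^2_{\St^{k,p}_b}\approx\sum\big([u_0]^2_{k,p,\epsilon}+[u_1]^2_{k,p,\epsilon}+|u_2|^2_{k+p,\epsilon}+|u_3|^2_{k+p,\epsilon}\big). \]
The trace condition on $\iota u$ is the Dirichlet condition on $u_2,u_3$. Given that condition, the trace condition on $\iota\db u$ is the Dirichlet condition on $(K-\frac12)u_0$ and $Ku_1$.
\end{lemma}

\begin{proof}
The field $M_{jk}=\bar z_j\partial_{z_k}-\bar z_k\partial_{z_j}$ is tangent to the spheres. It takes a spherical harmonic $Y$ of bidegree $(l,m)$ to one of bidegree $(l-1,m+1)$, and $\sum_{j<k}\|M_{jk}Y\|^2=l(m+n-1)\|Y\|^2$. The conjugate fields behave symmetrically. Hence the norm on a sphere defined by words of length at most $i$ in these fields weights bidegree $(l,m)$ by $((l+1)(m+1))^{i/2}$, up to equivalence.

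The coefficients of the forms in a block involve only bidegrees within $2$ of $(l,m)$, and $G^2\approx(l+1)(m+1)$. So the same norm weights each block by $G^i$. The first inequality follows, because $M_{jk}$ is a combination of $\mathcal H$ with symbol coefficients.

Put $Z=\sum z_jL_j$. Since $sL_k=\bar z_kZ+\sum_jz_jM_{jk}$, on the collar the families $\mathcal H$ and $\{Z,\bar Z,M_{jk},\overline M_{jk}\}$ are combinations of each other with symbol coefficients. Also $[Z,M_{jk}]=-M_{jk}$, $[\bar Z,M_{jk}]=M_{jk}$ and $M_{jk}\varrho=0$. Thus the tangential fields can be moved to the left of any word, modulo shorter words.

Each $e_i$ is homogeneous of degree $0$, and its coefficients have weight $l-m+O(1)$ under $z\mapsto e^{i\tau}z$. Therefore $\bar Z$ and $Z$ act on $u_i$ as $K$ and $-\Kd$, up to constants bounded independently of the block. This proves the equivalence for $\Sp^k_b$. With Leibniz's rule, it also shows that the words in $\mathcal V$ contribute $\sum_{i'\le p}G^{p-i'}|\varrho^{i'}u_i|_{k+i'}$.

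Finally, $\iota e_2=s^{1/2}e_0$ and $\iota e_3=s^{1/2}e_1$. So $\iota u$ has coefficients $s^{1/2}u_2$ and $s^{1/2}u_3$. By Lemma \ref{complex}, $\iota\db u$ has coefficients $(K-\frac12)u_0$ and $Ku_1-\sqrt\Gamma u_2$. This gives the remaining terms and the boundary conditions.
\end{proof}

\section{The Zeros for a Right Angle}

\begin{lemma}\label{upper}
For the unit ball, $\nu_{A,B}\le C\sqrt{AB}$ with an absolute constant $C$, and $\nu_{A,B}/\sqrt{AB}\to2$ as $\min(A,B)\to\infty$.
\end{lemma}

\begin{proof}
Write $F=F^{\pi/2}_{A,B}$. By symmetry we may assume $A\le B$.

First fix $A$ and let $B\to\infty$. Since $\cos\tau\le e^{-\tau^2/2}$ on $[0,\pi/2]$, dominated convergence gives, locally uniformly,
\[ B^{A/2}F(\sqrt B\,\zeta)\longrightarrow\int_0^\infty e^{-i\zeta\tau-\tau^2/2}\tau^{A-1}\,d\tau . \]
The limit is entire of finite order and behaves like $c\zeta^{-A}$ on the real axis. It is therefore not the exponential of a polynomial, and so it has a zero. Hurwitz's theorem gives $\nu_{A,B}\le C_A\sqrt B$.

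In view of Lemma \ref{roots}(b), it remains to show that for each $\epsilon>0$ and all large $A$, the function $F$ has a zero with $|\nu|<(2+\epsilon)G$. Suppose not, along a sequence with $A\to\infty$. Then
\[ \Psi(\zeta)=A^{-1}\log\big(F(G\zeta)/F(0)\big),\qquad \Psi(0)=0, \]
is holomorphic on $|\zeta|<2+\epsilon$.

Under the probability measure proportional to $\sin^{A-1}\tau\cos^{B-1}\tau\,d\tau$, the $i$th moment of $\sin^2\tau$ is $(\frac A2)_i/(\frac{A+B}2)_i\le(\frac A2)_i(2/B)^i$. So the mean of $\exp(\frac B4\sin^2\tau)$ is at most $2^{A/2}$. Also $G|\zeta|\tau\le\frac B4\sin^2\tau+\frac{\pi^2}4A|\zeta|^2$. Hence $\re\Psi\le1+\pi^2|\zeta|^2/4$, and the functions $\Psi$ form a normal family. Pass to a subsequence along which $\Psi$ and $\sigma=\sqrt{A/B}$ converge.

Put $\pi_0=i\Psi'$. Taylor's formula gives, locally uniformly,
\begin{equation}\label{shift}
F(G\zeta\pm2)/F(G\zeta)=e^{\mp2i\sigma\pi_0}+O(1/B).
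\end{equation}
Integrating the derivative of $e^{-i\nu\tau}\sin^A\tau\cos^B\tau$ over $(0,\pi/2)$ gives
\[ \int_0^{\pi/2}\big(A\cos^2\tau-B\sin^2\tau-i\nu\sin\tau\cos\tau\big)e^{-i\nu\tau}\sin^{A-1}\tau\cos^{B-1}\tau\,d\tau=0 . \]
Write the bracket in terms of $e^{\pm2i\tau}$, set $\nu=G\zeta$, divide by $AF(\nu)$ and use \eqref{shift}. With $X=\cos(\sigma\pi_0)$ and $Y=\sigma^{-1}\sin(\sigma\pi_0)$ we obtain
\[ X^2-Y^2-i\zeta XY=O(1/A). \]
In the limit $X$ and $Y$ are holomorphic, the left side vanishes, and $X^2+\sigma^2Y^2=1$. Thus $X\not\equiv0$ and $(2Y/X+i\zeta)^2=4-\zeta^2$. This is impossible, since the square of a meromorphic function cannot have a simple zero at $\zeta=2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Agmon} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.
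\bibitem{Deift} P. Deift, Applications of a commutation formula, \emph{Duke Math. J.} 45 (1978), 267--310.
\bibitem{Folland} G. B. Folland, The tangential Cauchy--Riemann complex on spheres, \emph{Trans. Amer. Math. Soc.} 171 (1972), 83--133.
\bibitem{FS} G. B. Folland and E. M. Stein, Estimates for the $\db$ complex and analysis on the Heisenberg group, \emph{Comm. Pure Appl. Math.} 27 (1974), 429--522.
\bibitem{GK} P. C. Greiner and T. H. Koornwinder, \emph{Variations on the Heisenberg spherical harmonics}, Report ZW 186/83, Mathematisch Centrum, Amsterdam, 1983.
\bibitem{H1} R. K. Hladky, Boundary regularity for the $\db$-Neumann problem, Part 1, arXiv:math/0412308.
\bibitem{H2} R. K. Hladky, Boundary regularity for the $\db$-Neumann problem, Part 2, arXiv:math/0412309.
\bibitem{H3} R. K. Hladky, The $\db$-Neumann problem on noncharacteristic domains, \emph{Pacific J. Math.} 242 (2009), no. 1; arXiv:0803.0336.
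\bibitem{H4} R. K. Hladky, Non-compactness of the Neumann operator for the Kohn Laplacian on the Heisenberg ball, arXiv:1302.0807.
\bibitem{Jerison} D. Jerison, The Dirichlet problem for the Kohn Laplacian on the Heisenberg group, I and II, \emph{J. Funct. Anal.} 43 (1981), 97--142 and 224--257.
\bibitem{Kon} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 209--292.
\bibitem{Shaw} M.-C. Shaw, $L^2$ existence theorems for the $\db$-Neumann problem on strongly pseudoconvex CR manifolds, \emph{J. Geom. Anal.} 1 (1991), 139--163.
\end{thebibliography}

\end{document}
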